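\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ball}{\bar{B}}

\title{Dynamic Vertex Sparsifiers from Low-Congestion Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyng, Meierhans and Probst Gutenberg showed how to maintain, deterministically and in $m^{o(1)}$ worst-case time per update, a graph of size $(|A|+1)m^{o(1)}$ that preserves the distances among a dynamic terminal set $A$ of a fully-dynamic $m$-edge graph up to a factor $m^{o(1)}$. We give a short, self-contained proof of their theorem. It also lowers the subpolynomial factor in stretch, size and time from $e^{O(\log^{20/21} m\log\log m)}$ to $e^{O(\log^{3/4} m\,(\log\log m)^{1/4})}$.

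The proof rests on one static object: a family of cycles in which every edge appears few times, and which cheaply transforms any path into a precomputed one by addition modulo $2$. After edge deletions, the precomputed path can be repaired using only the cycles that were hit. No low-stretch trees, spanners, expanders, vertex splits or degree bounds are needed.
\end{abstract}

\section{Introduction}

A distance-preserving vertex sparsifier of a graph $G$ for a terminal set $A$ is a graph of size close to $|A|$ in which the terminals are at roughly the same distances as in $G$. Maintaining one under updates solves approximate all-pairs shortest paths (APSP), and is a central step in recent minimum-cost flow algorithms \cite{KMPS26}. The first deterministic algorithm with subpolynomial worst-case update time is due to Kyng, Meierhans and Probst Gutenberg \cite[Theorem 1.1]{KMP24}. In this article, we prove their theorem by elementary means and with a smaller overhead.

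\begin{theorem}\label{thm:main}
Let $G=(V,E,l)$ be an undirected graph with $m$ edges and lengths in $[1,L]$. Suppose that $G$ undergoes edge insertions and deletions, and that an initially empty set $A\subseteq V$ undergoes vertex insertions and deletions. For some $\gamma=e^{O(\log^{3/4} m\,(\log\log m)^{1/4})}$, a deterministic algorithm explicitly maintains a graph $H$ with $A\subseteq V(H)\subseteq V$ such that, after every update,
\[
\dist_G(s,t)\le \dist_H(s,t)\le \gamma\cdot\dist_G(s,t)\qquad\text{for all } s,t\in A,
\]
and $H$ has at most $(|A|+1)\gamma\log L$ vertices and edges. Initialization takes time $m\gamma\log L$, and each update takes worst-case time $\gamma\log L$.
\end{theorem}

As in \cite{KMP24}, the number of edges is understood to stay polynomial in $m$, and $\log L$ stands for $\max\{1,\log_2 L\}$. The statement in \cite{KMP24} has $e^{O(\log^{20/21} m\log\log m)}$ in place of $\gamma$. The only outside tools in our proof are Dijkstra's algorithm and balanced search trees.

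\subsection{Roadmap}

The rest of the introduction covers two consequences, earlier work, and the idea of the proof. After the preliminaries in Section~\ref{sec:prelim}, we construct low-congestion cycles for a single tree in Section~\ref{sec:cycles}. Section~\ref{sec:labels} turns them into a static sparsifier that tolerates deletions, and Section~\ref{sec:dynamic} derives Theorem~\ref{thm:main} by periodic rebuilding. Appendix~\ref{app:cover} contains the standard construction of neighborhood covers.

\subsection{Applications}

\paragraph{Application \#1: Dynamic APSP.} As observed in \cite{KMP24}, a distance query can be answered by making its two vertices the only terminals and running Dijkstra's algorithm on $H$. For polynomially bounded lengths, we thus obtain a deterministic oracle whose stretch, query time and worst-case update time are all $e^{O(\log^{3/4} m\,(\log\log m)^{1/4})}$. The faster queries and the dynamic trees developed in \cite{KMP24} are separate results, which we do not reprove.

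\paragraph{Application \#2: Fault-Tolerant Distance Labels.} For polynomially bounded lengths, Theorem~\ref{thm:labels} gives every vertex and edge a label of size $e^{O(\sqrt{\log m\log\log m})}$. From the labels of $s$, $t$ and any number of failed edges, one can approximate the surviving $st$-distance within a factor of the same order.

\subsection{Related Work}

\paragraph{Dynamic Vertex Sparsifiers.} The proof in \cite{KMP24} dynamizes the sparsifier of Andoni, Stein and Zhong \cite{ASZ20}. It embeds all future paths of that sparsifier into the dynamic low-stretch forests of \cite{CKL22}, sparsifies the resulting core graphs with the expander-based spanner of \cite{BCK23}, and controls degrees by a pile-splitting game. Kyng, Meierhans and Z\"ocklein \cite{KMZ24} remove the expanders by bootstrapping a spanner together with an APSP oracle. They retain the core graphs of \cite{KMP24} and prove an amortized bound. The recent flow algorithm of \cite{KMPS26} also builds on these core graphs.

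Independently of \cite{KMP24}, Haeupler, Long and Saranurak \cite{HLS24} obtained dynamic vertex sparsifiers from length-constrained expander hierarchies. They achieve stretch $2^{\mathrm{poly}(1/\epsilon)}$ with update time $n^{\epsilon}$, a constant-stretch regime that our method does not reach. Their update time is amortized for a single explicit sparsifier, and worst-case if several candidates may be kept. Constant-stretch labels, of size growing with the number of faults, are given in \cite{HLRS26}.

\paragraph{Ideas We Build On.} Two lines of work are closest to our proof. First, Long, Pettie and Saranurak \cite{LPS26} derive deterministic fault-tolerant \emph{connectivity} labels from cycle bases of low congestion, whose existence is shown in \cite{FH21,Kna26}. Section~\ref{sec:labels} can be read as a metric counterpart. For distances we also need to bound the total length of the cycles in a representation, and to find the cycles in almost-linear time. Second, the recursion in Section~\ref{sec:cycles} adapts the cycle covers of Parter and Yogev \cite{PY19a,PY19b}, who cut a tree into blocks and combine edges joining the same two blocks into virtual edges. Their cycles cover the edges, whereas ours must generate each fundamental cycle with few terms.

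The remaining ingredients are classical. We use neighborhood covers \cite{AP90,ABCP98} and the index pairing of Fenwick trees \cite{Fen94}. Filling a cycle by repeated bisection is familiar from geometric group theory \cite{Gro87}, and passing through clusters of growing scale from $\ell_1$-oblivious routing \cite{RGH22}. Hierarchies of periodically rebuilt sparsifiers appear in \cite{CGH20,KMP24}, and rebuilding in the background is described in \cite{Ove83}.

\subsection{Overview}

\paragraph{High-Level Strategy.} We solve a static problem first. We assign to each vertex and edge $x$ a set $\Lambda(x)$ of $\kappa=m^{o(1)}$ virtual edges, such that the labels of the terminals and of the deleted edges together contain a sparsifier. After $u$ updates, this sparsifier has size $O(\kappa(u+|A|))$, and each update has changed it in $O(\kappa)$ places. The rebuilding period $u$ is ours to choose and does not affect $\kappa$. We can therefore shrink the graph by a factor much larger than $\kappa$, and iterate.

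\paragraph{Repairing a Path with Cycles.} Let $P$ be a shortest $st$-path after the deletions, and let $Q$ be a precomputed $st$-path, which may be damaged. Suppose that, modulo $2$, the edge set $P+Q$ is a sum of precomputed cycles of total length $m^{o(1)}\, l(P)$. Moving the intact cycles to the side of $P$ gives
\[
P+\sum_{C\text{ intact}}C\;=\;Q+\sum_{C\text{ damaged}}C .
\]
By its left-hand form, this edge set is short, avoids the deleted edges, and connects $s$ to $t$. By its right-hand form, it lies in the union of $Q$ and the damaged cycles. So the label of an edge only has to list the cycles that its deletion damages. It is small if the cycles have few edges and low congestion. The algorithm never needs to know $P$.

\paragraph{Finding the Cycles.} We take $Q$ from a tree of a neighborhood cover, shortcut to logarithmic depth. Bisecting $P$ recursively writes $P+Q$ as a sum of cycles with $O(\log m)$ edges each. Each of them lies within a single cover tree of slightly larger scale, and so is a sum of a few fundamental cycles of that tree. Fundamental cycles may have high congestion, and the final step is a change of basis that removes it. This step needs only sorting and subtraction.

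\section{Preliminaries}\label{sec:prelim}

\paragraph{Standard Definitions.} Graphs are undirected and may have parallel edges, while loops are discarded. A graph is stored as its set of edges, so isolated vertices cost nothing. We write $l(X)$ for the total length of an edge set $X$, $\ball_G(v,r)$ for the closed ball of radius $r$ around $v$, and $T[x,y]$ for the $xy$-path in a tree $T$. The depth of a rooted tree is counted in edges. Logarithms are binary.

Let $N=m^{O(1)}$ bound the number of edges of $G$ at all times. We assume that $N$ exceeds a large constant. Let $\lambda=O(\log N)$ be the smallest power of two with $2^\lambda\ge 4N^2$, and put $\beta=4\lambda$. The notation $\Otil(\cdot)$ hides powers of $\lambda$. Arithmetic on input lengths has unit cost, and all other numbers have $O(\lambda^2)$ bits.

An edge $xy$ is \emph{sound} for $G$ if its length is at least $\dist_G(x,y)$. A graph is sound for $G$ if all its edges are, in which case it underestimates no distance of $G$. Soundness is transitive, and it is preserved under subgraphs and unions.

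\paragraph{Cycles Modulo 2.} The sum of two sets is their symmetric difference. For an edge set $X$, let $\partial X$ be the set of vertices of odd degree in $X$, so that $\partial(X+Y)=\partial X+\partial Y$. A \emph{cycle} is any edge set $X$ with $\partial X=\emptyset$. We use two basic facts. If $\partial X=\{s,t\}$, then $X$ contains an $st$-path. A cycle contained in a tree is empty.

\paragraph{Binary Pairing.} For an integer $j\ge1$, let $j^-$ be $j$ with its lowest $1$-bit cleared.

\begin{fact}\label{fact:pair}
Let $p<2^\lambda$, and consider the $p$ pairs $(j^-,j)$ with $1\le j\le p$.
\begin{enumerate}
\item The pairs form a tree on $\{0,\dots,p\}$ with root $0$ and depth at most $\lambda$.
\item Every index belongs to at most $\lambda$ pairs.
\item For reals $x_0\le\dots\le x_p$ and $\theta$, at most $\lambda$ pairs satisfy $x_{j^-}<\theta<x_j$.
\end{enumerate}
\end{fact}
\begin{proof}
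Item 1 holds because $j$ has at most $\lambda$ bits. If $j-j^-=2^b$, then $j^-$ is a multiple of $2^{b+1}$. Hence the intervals $[j^-,j]$ with the same $b$ are disjoint, and every index lies in at most $\lambda$ intervals. This gives item 2. For item 3, apply it to the last index $i$ with $x_i<\theta$.
\end{proof}

\paragraph{Borders.} Number the vertices of a rooted tree $T$ by $0,1,2,\dots$ in preorder. The vertices below an edge $f$ form an interval $[a,b]$, and we call $a-\frac12$ and $b+\frac12$ the \emph{borders} of $f$. If $f\in T[x,y]$, then exactly one of $x,y$ is in $[a,b]$, so a border of $f$ lies between $x$ and $y$.

\paragraph{Neighborhood Covers.} We prove the following version of \cite{AP90,ABCP98} in Appendix~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
Given a graph $G=(V,E,l)$ with at most $N$ edges and a radius $r$, one can deterministically compute in time $\Otil(|E|)$ a family of rooted trees $T\subseteq G$ such that
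\begin{enumerate}
\item every path in each tree has length at most $\beta r$,
\item every vertex is in at most $\lambda$ trees, and
\item for every $v\in V$, some tree contains all vertices of $\ball_G(v,r)$.
\end{enumerate}
\end{lemma}

\section{Low-Congestion Cycles for a Shallow Tree}\label{sec:cycles}

In this section, we replace the fundamental cycles of a tree by a family of low congestion. Lengths play no role here.

\begin{lemma}\label{lem:cycles}
Let $T$ be a rooted tree with at most $2^\lambda$ vertices and depth at most $\lambda$. Let $M$ be a set of fewer than $2^\lambda$ further edges on $V(T)$, called \emph{chords}. For some $\mu=2^{O(\sqrt{\lambda\log\lambda})}$, one can deterministically compute in time $\Otil(|V(T)|+\mu|M|)$ a family of cycles in $T\cup M$, called \emph{cells}, such that
\begin{enumerate}
\item every cell has at most $\mu$ edges,
\item for every chord $e=xy$, the cycle $e+T[x,y]$ is a sum of at most $\mu$ cells, and
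\item every edge is in at most $\mu$ cells.
\end{enumerate}
\end{lemma}

\subsection{The Algorithm}

Let $K=\lceil\sqrt{\lambda/\log\lambda}\,\rceil$ and $k=2^{\lceil\lambda/K\rceil}$. Number the vertices in preorder. An \emph{$i$-block} is a maximal set of vertices $x$ with the same value of $\lfloor x/k^i\rfloor$. Thus $0$-blocks are single vertices, each $i$-block consists of at most $k$ blocks of level $i-1$, and there is only one $K$-block.

An \emph{arc} is a triple $(a,x,y)$ consisting of an edge set $a$ and two vertices with $\partial a=\{x\}+\{y\}$. Its \emph{closure} is the cycle $\bar a=a+T[x,y]$. Algorithm~\ref{alg:cells} computes lists $\cA_K,\dots,\cA_0$ of arcs, where each arc in $\cA_i$ has both ends in the same $i$-block. It moves the ends closer together by adding up two arcs that run between the same pair of blocks.

\begin{algorithm}[ht]
$\cA_K\gets$ the list of arcs $(\{e\},x,y)$ for $e=xy\in M$; all other lists are empty.\\
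\For{$i=K,K-1,\dots,1$}{
  Group the arcs $(a,x,y)$ of $\cA_i$ by the ordered pair of $(i-1)$-blocks containing $x$ and $y$.\\
  \ForEach{group $(a_0,x_0,y_0),\dots,(a_p,x_p,y_p)$, sorted so that $x_0\le\dots\le x_p$}{
    Output the cell $\bar a_0$.\\
    \For{$j=1,\dots,p$}{
      $b_j\gets a_{j^-}+a_j+T[x_{j^-},x_j]$.\\
      Append $(b_j,y_{j^-},y_j)$ to $\cA_{i-1}$.
    }
  }
}
Output the closure of every arc in $\cA_0$ as a cell.
\caption{$\textsc{Cells}(T,M)$}\label{alg:cells}
\end{algorithm}

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
We have $\partial b_j=\{y_{j^-}\}+\{y_j\}$, and these two vertices share an $(i-1)$-block, so the new triples are arcs of the required kind. Also $|\cA_{i-1}|\le|\cA_i|\le|M|$, so Fact~\ref{fact:pair} applies to every group.

\underline{Size:} Tree paths have at most $2\lambda$ edges. If the arcs in $\cA_i$ have at most $s_i$ edges, then $s_K=1$ and $s_{i-1}+2\lambda\le 2(s_i+2\lambda)$. Hence every arc and every cell has at most $2^K(2\lambda+1)$ edges.

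\underline{Generation:} The sum $T[x_{j^-},x_j]+T[x_j,y_j]+T[y_j,y_{j^-}]+T[y_{j^-},x_{j^-}]$ is a cycle in $T$ and therefore empty. This says that
\[
\bar a_j=\bar a_{j^-}+\bar b_j .
\]
By Fact~\ref{fact:pair}(1), each $\bar a_j$ is thus the sum of the cell $\bar a_0$ and at most $\lambda$ closures of arcs in $\cA_{i-1}$. By induction, the closure of any arc in $\cA_i$ is a sum of at most $(\lambda+1)^i$ cells. The closures of the arcs in $\cA_K$ are the cycles $e+T[x,y]$.

\underline{Congestion:} Fix an edge $f$, and let $g_i$ count the arcs in $\cA_i$ that contain it, so $g_K\le1$. We first count the tree paths through $f$ that are added in iteration $i$. There are none unless $f\in T$, and each of them has a border $\theta$ of $f$ between its ends.
\begin{itemize}
\item A path $T[x_{j^-},x_j]$ has both ends in one $(i-1)$-block, which is determined by $\theta$. At most $k$ groups have this block as their first block. By Fact~\ref{fact:pair}(3), each has at most $\lambda$ paths with $\theta$ between the ends. Over both borders, this gives at most $2k\lambda$ paths.
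\item A path $T[x_0,y_0]$, used to close $a_0$, has both ends in one $i$-block, which is determined by $\theta$. This block hosts at most $k^2$ groups. Over both borders, this gives at most $2k^2$ paths.
\end{itemize}
By Fact~\ref{fact:pair}(2), each arc of $\cA_i$ is a summand of at most $\lambda$ arcs of $\cA_{i-1}$. Hence $g_{i-1}\le\lambda g_i+2k\lambda$. Since $\lambda\ge2$, this implies $g_{i-1}+4k\le\lambda(g_i+4k)$, and so $g_i\le\lambda^K(4k+1)$ for all $i$. Iteration $i$ outputs at most $g_i+2k^2$ cells through $f$, and the last line outputs $g_0$. The total is at most $(K+1)\big(\lambda^K(4k+1)+2k^2\big)$.

All three bounds are $2^{O(\sqrt{\lambda\log\lambda})}$, and we let $\mu$ be the largest. Each iteration sorts and adds at most $|M|$ sets of size at most $\mu$, which gives the running time.
\end{proof}

\section{A Fault-Tolerant Vertex Sparsifier}\label{sec:labels}

The following static theorem is the core of the proof. For a set $X$ of vertices and edges we write $\Lambda(X)=\bigcup_{x\in X}\Lambda(x)$, and similarly for $Z$. Vertices without incident edges have empty labels.

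\begin{theorem}\label{thm:labels}
There is an integer $\kappa=2^{\Theta(\sqrt{\lambda\log\lambda})}$ with the following property. Let $G=(V,E,l)$ have at most $N$ edges and integer lengths in $[1,W]$, where $W\le 2^{\lambda^2}$. In time $\Otil(\kappa|E|)$, one can deterministically compute a graph $\Ghat\supseteq G$ on $V$ with integer lengths in $[1,N^2W]$, a set $\Lambda(x)$ for each $x\in V\cup E$, and a set $Z(e)$ for each $e\in E$. Each set consists of at most $\kappa$ edges of $\Ghat$, and for every $D\subseteq E$:
\begin{enumerate}
\item every edge of $\Ghat$ outside $Z(D)$ is sound for $G-D$, and
\item for all $s,t$ connected in $G-D$, the set $\Lambda(\{s,t\}\cup D)\setminus Z(D)$ contains an $st$-path of length at most $\kappa\cdot\dist_{G-D}(s,t)$.
\end{enumerate}
\end{theorem}

\subsection{The Algorithm}

\paragraph{Shortcuts.} The \emph{scales} are the powers of two $r$ with $1\le r<4\beta NW$. Apply Lemma~\ref{lem:cover} at every scale. For each resulting tree $T$ of scale $r$, list its vertices $v_0,\dots,v_p$ in preorder. Let $T^*$ be the tree with root $v_0$ that has a new edge $v_{j^-}v_j$ of length $\beta r$ for each $j\ge1$. We say that this edge is \emph{backed} by the path $T[v_{j^-},v_j]$, and that each edge of $G$ is backed by itself. No edge is shorter than its backing path. Let $\Ghat$ be the union of $G$ and all trees $T^*$.

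\paragraph{Cells.} For each tree $T$ of scale $r$, let its chords be all edges of $\Ghat$ that have length at most $r$ and both ends in $V(T)$. Edges of $T^*$ are too long to be chords of $T$. Apply Lemma~\ref{lem:cycles} to $T^*$ and these chords. Every resulting cell has length at most $\mu\beta r$.

\paragraph{Labels.} For $v\in V$ and $e\in E$, we define:
\begin{itemize}
\item $Z(e)$ is the set of edges of $\Ghat$ whose backing path contains $e$;
\item $\Lambda(e)$ is the union of all cells that contain an edge of $Z(e)$;
\item $\Lambda(v)$ is the union of the paths from $v$ to the root in all trees $T^*$ containing $v$.
\end{itemize}

\subsection{Analysis}

\begin{claim}\label{clm:size}
The construction is well defined, and its lengths are at most $N^2W$. All sets $Z(e)$ and $\Lambda(x)$ have size $O(\lambda^7\mu^2)$, and they can be computed in time $\Otil(\mu^2|E|)$.
\end{claim}
\begin{proof}
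Lengths are at most $4\beta^2NW\le N^2W$. There are $O(\lambda^2)$ scales, so each vertex is in $O(\lambda^3)$ trees and $\Ghat$ has $O(\lambda^3|E|)<2^\lambda$ edges. Each $T^*$ has depth at most $\lambda$ by Fact~\ref{fact:pair}(1). Hence Lemma~\ref{lem:cycles} applies, and $|\Lambda(v)|=O(\lambda^4)$.

An edge of $T$ has two borders, so by Fact~\ref{fact:pair}(3) it lies on at most $2\lambda$ backing paths of $T^*$. Thus $|Z(e)|=O(\lambda^4)$. An edge of $\Ghat$ can only be in cells of trees that contain its ends, so it is in $O(\lambda^3\mu)$ cells. This gives $|\Lambda(e)|=O(\lambda^7\mu^2)$.

The backing paths have $O(\lambda^4|E|)$ edges in total and can be listed by walking up the trees. We find the chords by testing each edge of $\Ghat$ against the $O(\lambda^3)$ trees at one of its ends. The time bound now follows from Lemmas~\ref{lem:cover} and~\ref{lem:cycles}.
\end{proof}

We next attach a precomputed path to every simple path of $G$. This is only needed in the analysis. Let $P$ be a simple path from $s$ to $t$ with at least one edge, and let $r(P)$ be the smallest power of two that is at least $l(P)$. Since $l(P)\le NW$, both $r(P)$ and $2\beta r(P)$ are scales. Fix a tree $T$ of scale $r(P)$ that contains $\ball_G(s,r(P))$, and put $Q(P)=T^*[s,t]$. Then $Q(P)$ has at most $2\lambda$ edges and $Q(P)\subseteq\Lambda(\{s,t\})$. For a path without edges, put $Q(P)=\emptyset$.

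\begin{claim}\label{clm:fill}
Let $\eta=28\lambda\beta^2\mu^2$. If $P$ is a simple path in $G$ with fewer than $2^h$ edges, then $P+Q(P)$ is a sum of cells whose lengths add up to at most $h\eta\cdot l(P)$.
\end{claim}
\begin{proof}
We use induction on $h$. There is nothing to prove if $P$ has no edges. Otherwise, split $P$ at a middle edge $e$ into $P_1,e,P_2$, so that $P_1$ and $P_2$ have fewer than $2^{h-1}$ edges each. Let $s$ be the first vertex of $P$ and let $r=r(P)$. Consider the cycle
\[
X=Q(P)+Q(P_1)+e+Q(P_2).
\]
It has at most $7\lambda$ edges, each of length at most $\beta r$. Each nonempty path among $Q(P),Q(P_1),Q(P_2)$ comes from a tree of scale at most $r$ that meets $P$. Hence all vertices of $X$ are within distance $r+\beta r\le2\beta r$ of $s$ in $G$.

Let $T$ be a tree of scale $2\beta r$ that contains $\ball_G(s,2\beta r)$. Every edge of $X$ is then a chord of $T$. The sum $\sum_{xy\in X}T^*[x,y]$ has boundary $\partial X=\emptyset$ and lies in a tree, so it is empty. Therefore
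\[
X=\sum_{f=xy\in X}\big(f+T^*[x,y]\big).
\]
By Lemma~\ref{lem:cycles}, $X$ is a sum of at most $7\lambda\mu$ cells, each of length at most $\mu\beta\cdot2\beta r$. Since $r\le 2l(P)$, their total length is at most $\eta\cdot l(P)$. Finally,
\[
P+Q(P)=X+\big(P_1+Q(P_1)\big)+\big(P_2+Q(P_2)\big),
\]
and the claim follows by induction from $l(P_1)+l(P_2)\le l(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Choose $\kappa$ to exceed $1+\lambda\eta$ and the size bound of Claim~\ref{clm:size}. An edge outside $Z(D)$ has its backing path in $G-D$, which proves item 1.

For item 2, we may assume $s\ne t$. Let $P$ be a shortest $st$-path in $G-D$. By Claim~\ref{clm:fill}, $P+Q(P)$ is the sum of a collection of cells of total length at most $\lambda\eta\cdot l(P)$. Let $\cC_0$ consist of those that avoid $Z(D)$, let $\cC_1$ consist of the others, and put
\[
R=P+\sum_{C\in\cC_0}C=Q(P)+\sum_{C\in\cC_1}C .
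\]
The edges of $P$ back themselves, so $P$ avoids $Z(D)$. The first expression thus shows that $R$ avoids $Z(D)$, that $\partial R=\{s,t\}$, and that $l(R)\le(1+\lambda\eta)\,l(P)$. The second shows that $R\subseteq\Lambda(\{s,t\})\cup\Lambda(D)$. Any $st$-path in $R$ is as required.
\end{proof}

\section{A Fully-Dynamic Vertex Sparsifier}\label{sec:dynamic}

We now prove Theorem~\ref{thm:main}. Put $q=2^{\lceil\sqrt{\log N\log\kappa}\rceil}$ and $\rho=48\kappa q$.

To change an output gradually, we use \emph{windows}. For a dynamic set $X$ with ordered identifiers and an integer $c\ge0$, let $X|_c$ consist of the first $\min\{c,|X|\}$ elements of $X$. Inserting or deleting an element, or changing $c$ by one, changes $X|_c$ by at most one removal and one addition. A balanced search tree finds these in time $\Otil(1)$.

\subsection{One Size Reduction Step}

\begin{lemma}\label{lem:step}
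Let $u\ge1$ be an integer. Let $G$ be a dynamic graph that always has at most $\min\{N,\rho u\}$ edges, with integer lengths in $[1,W]$ for $W\le2^{\lambda^2}$. Let $S$ be a dynamic set of at most $u$ vertices. Suppose that both are initially empty. Then one can deterministically maintain a graph $G'$ with at most $48\kappa u$ edges and integer lengths in $[1,N^2W]$ that is sound for $G$ and satisfies
\[
\dist_{G'}(s,t)\le\kappa\cdot\dist_G(s,t)\qquad\text{for all }s,t\in S.
\]
Every update to $G$ or $S$ takes worst-case time $\Otil(\rho\kappa)$ and changes $O(\kappa)$ edges of $G'$.
\end{lemma}
\begin{proof}
\underline{Using one set of labels:} Suppose that Theorem~\ref{thm:labels} was applied to a version $G^\circ$ of the graph that is at most $5u$ updates old. Let $D$ be the set of edges of $G^\circ$ deleted since then. Let $I$ be the set of edges inserted since then and still present, where a reinserted edge counts as new, and let $V(I)$ be the set of their ends. Define
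\[
Y=I\cup\Big(\Lambda\big(S\cup V(I)\cup D\big)\setminus Z(D)\Big).
\]
By item 1 of Theorem~\ref{thm:labels}, $Y$ is sound for $G$. A path in $G$ between two vertices of $S$ consists of edges of $I$ and of paths in $G^\circ-D$ with ends in $S\cup V(I)$. Applying item 2 to each of the latter shows that $Y$ has stretch at most $\kappa$ on $S$. Moreover,
\[
|Y|\le|I|+\kappa\big(|S|+2|I|+|D|\big)\le16\kappa u .
\]
To maintain $Y$, we keep two counters for each edge $f$ of $\Ghat$. One counts the terminals, ends of edges in $I$, and edges in $D$ whose label contains $f$. The other counts the $e\in D$ with $f\in Z(e)$. An update changes $O(\kappa)$ counters, and hence $O(\kappa)$ edges of $Y$, in time $\Otil(\kappa)$.

\underline{Rebuilding in the background:} We run five workers. Each has a private copy of $(G,S)$, its own labels and set $Y$, and a window size $c$. The output $G'$ is the disjoint union of the five windows $Y|_c$. Every worker cycles through the following five phases, each lasting $u$ updates, and at any time exactly one worker is in each phase.
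\begin{enumerate}
\item \emph{Build} ($c=0$). The worker queues incoming updates, so that its copy is frozen. It discards its old labels, applies Theorem~\ref{thm:labels} to the copy, and computes $Y$. This takes time $\Otil(\rho u\kappa)$, which is spread evenly over the phase.
\item \emph{Catch up} ($c=0$). For each incoming update, the worker appends it to the queue and applies up to two queued updates to its copy and to $Y$. At the end of the phase the queue is empty, and in phases 3 to 5 updates are applied immediately.
\item \emph{Open.} With each update, $c$ grows by $16\kappa$.
\item \emph{Serve.} Here $c=16\kappa u$, so the window is all of $Y$.
\item \emph{Close.} With each update, $c$ shrinks by $16\kappa$.
\end{enumerate}
Initially all copies, queues and labels are empty, and worker $w$ is at the start of phase $w$ with the corresponding value of $c$. This is a valid state because the input is empty.

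Only the three workers in phases 3 to 5 contribute edges, and they are up to date. So $G'$ is sound and has at most $48\kappa u$ edges. The worker in phase 4 provides the stretch bound. Each update changes every set $Y$ and every size $c$ by $O(\kappa)$, so it changes $O(\kappa)$ edges of $G'$. The time is dominated by phase 1.
\end{proof}

\subsection{The Sparsifier Hierarchy}

We first assume that the lengths are integers in $[1,N]$ and that $G$ starts empty.

\paragraph{The Algorithm.} Let $J\ge0$ be the least integer with $\rho q^J\ge N$, and let $u_i=q^{J-i}$. Put $G_0=G$. For $0\le i<J$, let $G_{i+1}$ be the output of Lemma~\ref{lem:step} with parameter $u_i$, graph $G_i$, and terminal set $A|_{u_i}$. We process each update level by level. The net changes to $G_i$ and $A|_{u_i}$ are passed on with deletions first, so that size bounds also hold in between. The sparsifier $H$ has the edge set
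\[
E(H)=\bigcup_{i=0}^{J}E(G_i)|_{\rho|A|},
\]
and its vertices are the terminals and the ends of these edges.

\paragraph{Analysis.} We have $|E(G_0)|\le N\le\rho u_0$. For $0\le i<J$, we get inductively that $|E(G_{i+1})|\le48\kappa u_i=\rho u_{i+1}$, which is less than $N$ by the choice of $J$. The lengths in $G_i$ are at most $N^{2i+1}\le2^{\lambda^2}$, because $J\le\lceil\log N\rceil$. So Lemma~\ref{lem:step} applies on every level.

\begin{claim}\label{clm:hierarchy}
For some $\gamma_0=2^{O(\sqrt{\log N\log\kappa})}$, the graph $H$ is sound for $G$, has stretch at most $\gamma_0$ on $A$, has at most $\gamma_0|A|$ vertices and edges, and is updated in worst-case time $\gamma_0$.
\end{claim}
\begin{proof}
\underline{Soundness and size:} Every $G_i$ is sound for $G$ by transitivity, and hence so is $H$. By definition, $H$ has at most $(J+1)\rho|A|$ edges.

\underline{Stretch:} Let $A\neq\emptyset$, and let $i$ be the least index with $u_i\le|A|$. It exists since $u_J=1$. For all $j<i$ we have $A|_{u_j}=A$, so $G_i$ has stretch at most $\kappa^i$ on $A$. Also $|E(G_i)|\le\rho u_i\le\rho|A|$, so all edges of $G_i$ are in $H$.

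\underline{Update time:} Suppose that one update to the input causes $n_i$ changes to $G_i$. It causes at most two changes to $A|_{u_i}$. So $n_0\le1$ and $n_{i+1}=O(\kappa)\cdot(n_i+2)$, which gives $n_i\le(O(\kappa))^i$. Level $i$ spends time $\Otil(\rho\kappa)$ per change. Its window in $H$ is updated in time $\Otil(n_i+\rho)$.

All of these bounds are at most $q\cdot\kappa^{O(J+1)}$. The claim follows from $J\le\sqrt{\log N/\log\kappa}+1$.
\end{proof}

\subsection{General Lengths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the usual rounding argument. For $j=0,\dots,\lceil\log(NL)\rceil$, let $G^{[j]}$ consist of the edges $e$ of $G$ with $l(e)\le2^j$, with new lengths $\lceil N\,l(e)/2^j\rceil\in[1,N]$. Run the hierarchy on each $G^{[j]}$ with terminal set $A$, and multiply the lengths in its output by $2^j/N$. Let $H$ be the union of these outputs.

Dropping edges and rounding up cannot decrease distances, so $H$ is sound for $G$. Let $s\neq t$ be terminals at finite distance $d$, and choose $j$ with $d\le2^j<2d$. A shortest $st$-path lies in $G^{[j]}$ and has at most $N$ edges. After rounding and scaling back, its length is at most $d+2^j\le3d$. Claim~\ref{clm:hierarchy} then gives $\dist_H(s,t)\le3\gamma_0d$.

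There are $O(\log N\cdot\log L)$ copies, which multiplies the size and the update time by this factor. To initialize, we start from the empty graph and insert the $m$ edges one at a time. Since $\log\kappa=O(\sqrt{\log N\log\log N})$ and $\log N=O(\log m)$, the theorem holds with
\[
\gamma=O(\gamma_0\log N)=e^{O(\log^{3/4}m\,(\log\log m)^{1/4})}. \qedhere
\]
\end{proof}

\appendix
\section{Missing Proofs}

\subsection{Neighborhood Covers: Proof of Lemma~\ref{lem:cover}}\label{app:cover}

We may assume that $G$ has no isolated vertices. Let $\vol(X)$ be the sum of the degrees in $G$ of the vertices in $X$. A tree \emph{serves} $v$ if it contains $\ball_G(v,r)$. We work in rounds. Each round outputs vertex-disjoint trees that serve at least half of the vertices not served before. As there are at most $2N$ vertices, $\lambda$ rounds suffice, and this gives items 2 and 3.

At the start of a round, let $F=G$ and let $X$ be the set of vertices not yet recorded as served. We maintain that $F$ is an induced subgraph of $G$ that contains $\ball_G(x,r)$ for all $x\in X$. Consequently $\ball_G(x,r)=\ball_F(x,r)$ for these $x$. While $X\ne\emptyset$, pick $v\in X$, write $B_a=\ball_F(v,ar)$, and find the least even $a\ge0$ with
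\[
|B_{a+2}\cap X|\le2\,|B_a\cap X|\qquad\text{and}\qquad\vol(B_{a+2})\le2\vol(B_a).
\]
Output a shortest-path tree of $F$ from $v$ on the vertex set $B_{a+1}$, and record the vertices of $B_a\cap X$ as served. Then remove $B_{a+2}$ from $X$ and delete $B_{a+1}$ from $F$.

The product $|B_a\cap X|\cdot\vol(B_a)$ lies between $1$ and $4N^2\le2^\lambda$, and it more than doubles whenever the test fails. Hence $a+1<2\lambda$, and every path in the tree has length at most $4\lambda r=\beta r$. This is item 1.

For $x\in B_a\cap X$, we have $\ball_G(x,r)=\ball_F(x,r)\subseteq B_{a+1}$, so the tree does serve $x$. By the first inequality, these are at least half of the vertices that leave $X$ in this step. If the ball $\ball_F(x,r)$ of some $x\in X$ meets $B_{a+1}$, then $x\in B_{a+2}$ and $x$ leaves $X$. So the invariant is preserved.

Finally, Dijkstra's algorithm finds $a$ and the tree in time $\Otil(\vol(B_{a+2}))$, which is $\Otil(\vol(B_{a+1}))$ by the second inequality. The sets $B_{a+1}$ of one round are disjoint, so each round takes time $\Otil(|E|)$. \qed

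\end{document}
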